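\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\stab}{\xrightarrow{\mathcal{L}-s}}

\begin{document}

\title{\bf A short proof of asymptotic mixed normality for the\\
pure-jump stable Cox-Ingersoll-Ross process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.}
Bayraktar and Cl\'ement showed that, for a pure-jump $\alpha$-stable
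Cox-Ingersoll-Ross process sampled at high frequency on $[0,1]$, the stable
quasi-likelihood equation for the drift, the scale and the jump activity has a
consistent and asymptotically mixed normal root. We give a short self-contained
proof of this theorem. After a change of parameter, the quasi-likelihood is
exactly the log-likelihood of a linear regression on the parameters of one fixed
family of densities. A single tail inequality replaces the residuals by
independent stable variables, and Cram\'er's classical argument then applies.

\noindent
\textbf{MSC $2020$}. 60G52; 62F12; 62M05.

\noindent
\textbf{Key words}: Cox-Ingersoll-Ross process; stable process;
quasi-likelihood; high-frequency data; stable convergence in law.

\section{Introduction}

The pure-jump stable Cox-Ingersoll-Ross (CIR) process solves
\begin{equation}\label{E:sde}
dX_t=(a-bX_t)\,dt+\delta X_{t-}^{1/\alpha}\,dL^\alpha_t,\qquad X_0=x_0>0,
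\end{equation}
where $L^\alpha$ is a spectrally positive stable L\'evy process of index
$\alpha\in(1,2)$. It is a continuous-state branching process with immigration,
and it appears in interest rate modelling (Jiao, Ma and Scotti \cite{JMS}). We
are concerned with estimating $\theta=(a,b,\delta,\alpha)$ from
$(X_{i/n})_{0\le i\le n}$ as $n\to\infty$.

Let us recall what is known. Quasi-likelihoods built on a stable density were
studied by Masuda \cite{Masuda} and by Cl\'ement and Gloter \cite{CG19,CG20} for
equations with Lipschitz coefficients and symmetric noise. When scale and index
are both unknown the rate matrix has to be non-diagonal, see Brouste and Fukasawa
\cite{BF} and Brouste and Masuda \cite{BM}. Kawamo and Masuda \cite{KM} recently
treated Ornstein-Uhlenbeck processes whose noise is skewed, but not totally
skewed. For equation \eqref{E:sde}, the result is the main theorem of Bayraktar
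and Cl\'ement \cite[Theorem 4.1]{BC}, and theirs is the only proof we know. It
bounds all negative moments of $X_t$ through the Laplace transform, estimates the
residuals in $L^p$ uniformly in $\theta$, and controls their negative part by a
time change. It then establishes a uniform law of large numbers with logarithmic
rates and a functional central limit theorem, computes the Hessian entry by
entry, and concludes with the theory of S{\o}rensen \cite{Sorensen}.

We prove the same theorem, under the same assumptions, without these steps. As in
\cite{CG19,BC}, the residuals are compared with the rescaled increments of
$L^\alpha$. The savings come from three observations.
\begin{enumerate}
\item The location and the log-scale of an Euler step are \emph{exactly affine}
in $(a,\,b,\,\ln\delta-\alpha^{-1}\ln n,\,\alpha^{-1})$. In these coordinates the
score and the Hessian contain no factor $\ln n$, no entry of the Hessian has to
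be computed, and the residuals are needed only at the true parameter.
\item Every path of $X$ stays in a compact subset of $(0,\infty)$, so stopping
can take the place of moment bounds for $X$ and $1/X$.
\item One weak-type inequality bounds both the sum and the \emph{maximum} of the
Euler errors. The bound on the maximum keeps the residuals out of the far left
tail, where the score is large. Uniformity in the parameter then follows path by
path from the mean value theorem.
\end{enumerate}
Several ingredients are borrowed. Absorbing the sampling step into the scale, and
recovering the non-diagonal rate by the delta method, is the device of Fukasawa
and Takabatake \cite{FT} for self-similar Gaussian noises. Localisation is
standard \cite{JP,Masuda}. The weak-type inequality goes back, for symmetric
noise, to Gin\'e and Marcus \cite{GM} and Rosi\'nski and Woyczy\'nski \cite{RW}.
The central limit theorem is proved by the usual characteristic function method
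for martingales \cite{HH}.

Apart from textbook facts, we quote only the existence of a solution to
\eqref{E:sde} and Zolotarev's integral formula for the stable density. In
particular the bounds on the derivatives of this density, which \cite{BC} draws
from known tail expansions, are proved here. The further results of \cite{BC}, on
drift estimation and preliminary estimators, are neither used nor reproved.

Section \ref{S:prelim} describes the process and its Euler error. The change of
parameter and the limit theorems are given in Section \ref{S:EF}, the theorem is
stated in Section \ref{S:main}, and Section \ref{S:proofs} collects the proofs.
The letters $c,C,q$ stand for positive constants, independent of $n$ and $i$,
which may change from line to line.

\section{Preliminaries}\label{S:prelim}

We normalise $L^\alpha$ by
\begin{equation}\label{E:char}
\E e^{\ii tL_1^\alpha}
=\exp\big(-|t|^\alpha(1-\ii\tan(\pi\alpha/2)\,\mathrm{sgn}(t))\big),
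\end{equation}
and work with its augmented natural filtration $(\F_t)$. Then
$L^\alpha_t=\int_0^t\int_0^\infty z\,\tilde N(ds,dz)$, where $\tilde N$ is a
compensated Poisson measure with intensity $C_\alpha z^{-1-\alpha}ds\,dz$.
Moreover $L_t^\alpha$ has the law of $t^{1/\alpha}L_1^\alpha$, and (see
\cite[Section 1.2]{ST})
\begin{equation}\label{E:moments}
\E L_1^\alpha=0,\qquad \E|L_1^\alpha|^p<\infty\ \ (0<p<\alpha),\qquad
\E e^{-L_1^\alpha}=e^{1/|\cos(\pi\alpha/2)|}.
\end{equation}

The true parameter $\theta_0=(a_0,b_0,\delta_0,\alpha_0)$ is any point of
$\Theta=(0,\infty)\times\R\times(0,\infty)\times(1,2)$. We write $L=L^{\alpha_0}$
and let $(X_t)_{t\in[0,1]}$ be the unique non-negative strong solution of
\eqref{E:sde} for $\theta_0$ (Fu and Li \cite{FL}). Its positivity is known
\cite{FU,JMS}; we include a brief proof.

\begin{prop}\label{P:pos}
Almost surely, $\inf_{t\in[0,1]}X_t>0$.
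\end{prop}

Since $X$ is c\`adl\`ag, the events
$\Omega_K=\{X_t\in[1/K,K]\text{ for all }t\in[0,1]\}$ therefore satisfy
$\PP(\Omega_K)\to1$ as $K\to\infty$.

Put $t_i=i/n$. The location and the scale of the $i$-th Euler step are
\[
m_i(\theta)=X_{t_{i-1}}+\frac{a-bX_{t_{i-1}}}{n},\qquad
\sigma_i(\theta)=\delta\Big(\frac{X_{t_{i-1}}}{n}\Big)^{1/\alpha}.
\]
We define the residuals, the innovations and the Euler errors by
\[
z_i=\frac{X_{t_i}-m_i(\theta_0)}{\sigma_i(\theta_0)},\qquad
\xi_i=n^{1/\alpha_0}(L_{t_i}-L_{t_{i-1}}),\qquad e_i=z_i-\xi_i .
\]
Each $\xi_i$ is independent of $\F_{t_{i-1}}$ and distributed as $L_1$.

\begin{prop}\label{P:euler}
We have $\displaystyle\max_{i\le n}|e_i|=O_P(\ln n)$ and
$\displaystyle\sum_{i=1}^n|e_i|=O_P(n^{1-1/\alpha_0}\ln n)$.
\end{prop}

\section{Estimating functions and limit theorems}\label{S:EF}

Let $\varphi_\alpha$ be the density of $L_1^\alpha$. The quasi-log-likelihood and
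the estimating function of \cite{BC} are
\begin{equation}\label{E:Gn}
\LL_n(\theta)=\sum_{i=1}^n\ln\left[\frac1{\sigma_i(\theta)}\,
\varphi_\alpha\Big(\frac{X_{t_i}-m_i(\theta)}{\sigma_i(\theta)}\Big)\right],
\qquad G_n(\theta)=-\nabla_\theta\LL_n(\theta).
\end{equation}

We express $\LL_n$ through a family of densities that does not depend on $n$. For
$\gamma\in\R^3$ near $0$, set
\[
\frac1{\alpha(\gamma)}=\frac1{\alpha_0}-\frac{\gamma_3}{\alpha_0^2},\qquad
p_\gamma(y)=e^{-\gamma_2}\varphi_{\alpha(\gamma)}\big(e^{-\gamma_2}(y-\gamma_1)\big),
\qquad \ell(y,\gamma)=\ln p_\gamma(y).
\]
For $\lambda\in\R^4$, let $\theta_n(\lambda)=(a,b,\delta,\alpha)$ be given by
\begin{equation}\label{E:chart}
\begin{aligned}
a&=a_0+n^{1/2-1/\alpha_0}\lambda_1, &
b&=b_0+n^{1/2-1/\alpha_0}\lambda_2,\\
\delta n^{-1/\alpha}&=\delta_0n^{-1/\alpha_0}e^{\lambda_3/\sqrt n},\qquad &
\frac1\alpha&=\frac1{\alpha_0}-\frac{\lambda_4}{\alpha_0^2\sqrt n}.
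\end{aligned}
\end{equation}
The Jacobian of $\theta_n$ is triangular and invertible. Finally let
\[
A(x)=\begin{pmatrix}
\delta_0^{-1}x^{-1/\alpha_0}&-\delta_0^{-1}x^{1-1/\alpha_0}&0&0\\
0&0&1&-\alpha_0^{-2}\ln x\\
0&0&0&1
\end{pmatrix},\qquad A_i=A(X_{t_{i-1}}).
\]
If $\theta=\theta_n(\lambda)$ and $\gamma=A_i\lambda/\sqrt n$, substitution gives
\[
m_i(\theta)=m_i(\theta_0)+\gamma_1\sigma_i(\theta_0),\qquad
\sigma_i(\theta)=e^{\gamma_2}\sigma_i(\theta_0),\qquad \alpha=\alpha(\gamma).
\]
Hence we have the exact identity
\begin{equation}\label{E:key}
\Lambda_n(\lambda):=\LL_n(\theta_n(\lambda))
=\sum_{i=1}^n\ell\Big(z_i,\frac{A_i\lambda}{\sqrt n}\Big)
-\sum_{i=1}^n\ln\sigma_i(\theta_0),
\end{equation}
in which the last sum does not depend on $\lambda$.

The derivatives of $\ell$ will be measured with the weight
\[
w(y)=1+|y|\quad(y\le0),\qquad w(y)=1+\ln(1+y)\quad(y\ge0).
\]
It is $1$-Lipschitz, and $w(ry)\le\max(1,r)w(y)$ for $r>0$. Also
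$e^{w(y)-1}\le e^{-y}+1+|y|$, while $\E|L_1^\alpha|\le2\E e^{-L_1^\alpha}$ because
$L_1^\alpha$ is centred. So, by \eqref{E:moments},
\begin{equation}\label{E:expw}
\E e^{w(L_1^\alpha)}\ \text{ is bounded for $\alpha$ in compact subsets of }(1,2).
\end{equation}
Fix a closed ball $\Gamma\subset\R^3$ centred at $0$ on which
$\alpha(\gamma)\in(1,2)$, and put
\[
S(y)=\nabla_\gamma\ell(y,0),\qquad \Sigma=\E\big[S(L_1)S(L_1)^T\big].
\]

\begin{prop}\label{P:family}
(i) The function $\ell$ is smooth on $\R\times\Gamma$, and its partial derivatives
in $(y,\gamma)$ of orders $1$, $2$ and $3$ are bounded there by $Cw(y)^q$.

\noindent
(ii) We have $\E S(L_1)=0$ and $\E\nabla_\gamma^2\ell(L_1,0)=-\Sigma$, and $\Sigma$
is positive definite.
\end{prop}

The limit theorems we need involve only the innovations, and no supremum over the
parameter. Set
\begin{gather*}
\Delta_n=\frac1{\sqrt n}\sum_{i=1}^nA_i^TS(\xi_i),\qquad
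J_n=\frac1n\sum_{i=1}^nA_i^T\,\nabla^2_\gamma\ell(\xi_i,0)\,A_i,\\
I=I(\theta_0)=\int_0^1A(X_s)^T\,\Sigma\,A(X_s)\,ds .
\end{gather*}
Let $\mathcal G=\sigma(L_s,s\le1)$, completed, and let $\mathcal N$ be a standard
Gaussian vector of $\R^4$ independent of $\mathcal G$. For a
$\mathcal G$-measurable covariance matrix $V$, the stable convergence
$Y_n\stab V^{1/2}\mathcal N$ means that
\[
\E\big[Ue^{\ii\lambda^TY_n}\big]\to\E\big[Ue^{-\lambda^TV\lambda/2}\big]
\]
for all $\lambda\in\R^4$ and all bounded $\mathcal G$-measurable $U$. It implies
$MY_n+o_P(1)\stab(MVM^T)^{1/2}\mathcal N$ for every $\mathcal G$-measurable matrix
$M$, see \cite[Section 2.2.1]{JP}.

\begin{thm}\label{T:limit}
We have $J_n\to-I$ in probability and $\Delta_n\stab I^{1/2}\mathcal N$.
\end{thm}

\section{Main result}\label{S:main}

Let $(v_n)$ be any sequence of $2\times2$ matrices such that
\begin{equation}\label{E:vn}
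r_nv_n\to\overline v,\qquad\det\overline v>0,\qquad\text{where }
r_n=\begin{pmatrix}1/\delta_0&\alpha_0^{-2}\ln n\\0&1\end{pmatrix},
\end{equation}
and define
\[
u_n=\begin{pmatrix}n^{1/2-1/\alpha_0}Id_2&0\\0&n^{-1/2}v_n\end{pmatrix},\qquad
\overline V=\begin{pmatrix}Id_2&0\\0&\overline v\end{pmatrix},\qquad
I_{\overline v}(\theta_0)=\overline V^TI(\theta_0)\overline V .
\]
To compare with the notation of \cite{BC}, let $h=\partial_y\ln\varphi_\alpha$,
$k=1+yh$ and $f=\partial_\alpha\ln\varphi_\alpha$, taken at $\alpha=\alpha_0$. Then
$S=(-h,-k,f)^T$, so that
$I(\theta_0)=\int_0^1\int_\R(gg^T)(X_s,y)\,\varphi_{\alpha_0}(y)\,dy\,ds$ with
\[
g(x,y)=-A(x)^TS(y)=\Big(\frac{h(y)}{\delta_0x^{1/\alpha_0}},\
-\frac{x\,h(y)}{\delta_0x^{1/\alpha_0}},\ k(y),\
-\frac{\ln x}{\alpha_0^2}k(y)-f(y)\Big)^T.
\]
This is, entry by entry, the information matrix of \cite{BC}.

\begin{thm}[Bayraktar and Cl\'ement]\label{T:main}
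The matrix $I(\theta_0)$ is almost surely positive definite. There are measurable
functions $\hat\theta_n$ of $(X_{i/n})_{0\le i\le n}$ such that
$\PP(G_n(\hat\theta_n)=0)\to1$, $\hat\theta_n\to\theta_0$ in probability and, for
every sequence $(v_n)$ satisfying \eqref{E:vn},
\[
u_n^{-1}(\hat\theta_n-\theta_0)\stab I_{\overline v}(\theta_0)^{-1/2}\mathcal N .
\]
\end{thm}

As in \cite{BC,Sorensen}, the root is singled out by its proximity to $\theta_0$.
Remark \ref{R:unique} shows that it can also be selected from the data alone.

\section{Proofs}\label{S:proofs}

In Sections \ref{Ss:pos} and \ref{Ss:euler} we drop the index $0$ from the true
parameter.

\subsection{Proof of Proposition \ref{P:pos}}\label{Ss:pos}

Let $0<\epsilon<x_0$ and $\tau=\inf\{t:X_t\le\epsilon\}$. As $X$ has no negative
jumps, $X_{t\wedge\tau}\ge\epsilon$, and $X_\tau=\epsilon$ if $\tau\le1$. By It\^o's
formula, $1/X_{t\wedge\tau}-\int_0^{t\wedge\tau}\psi(X_s)\,ds$ is a local
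martingale, where
\[
\psi(x)=-\frac a{x^2}+\frac bx
+\frac{C_\alpha\delta^\alpha}{x^\alpha}\int_0^\infty\frac{y^{1-\alpha}}{1+y}\,dy
\]
(substitute $\delta x^{1/\alpha}z=xy$ in the jump term). Since $a>0$ and
$\alpha<2$, we have $\psi\le C$ on $(0,\infty)$. The local martingale is thus
bounded below, hence a supermartingale, and
$\epsilon^{-1}\PP(\tau\le1)\le\E[1/X_{1\wedge\tau}]\le1/x_0+C$. Let $\epsilon\to0$.
\qed

\subsection{Proof of Proposition \ref{P:euler}}\label{Ss:euler}

\begin{lem}\label{L:weak}
For bounded predictable processes $B$ and $H$, an interval $J\subset[0,1]$ and
$r>0$,
\[
\PP\Big(\Big|\int_JB_s\,ds+\int_JH_s\,dL_s\Big|>r\Big)
\le\frac C{r^\alpha}\,\E\int_J\big(|B_s|^\alpha+|H_s|^\alpha\big)\,ds,
\]
where $C$ depends only on $\alpha$.
\end{lem}

\begin{proof}
Split $\int_J\int_0^\infty H_sz\,\tilde N(ds,dz)$ according to whether
$|H_s|z\le r$ or not. Integrating against $z^{-1-\alpha}dz$, we see that the first
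part has second moment at most $Cr^{2-\alpha}\E\int_J|H_s|^\alpha ds$, and that the
second has first absolute moment at most $Cr^{1-\alpha}\E\int_J|H_s|^\alpha ds$.
Also $\E|\int_JB_s\,ds|^\alpha\le\E\int_J|B_s|^\alpha ds$. Apply Markov's inequality
at level $r/3$ to each of the three terms.
\end{proof}

It suffices to prove the proposition on $\Omega_K$ for each $K$, and constants may
now depend on $K$. Let $\tau=\inf\{t:X_t\notin[1/K,K]\}$. For $s\in(t_{i-1},t_i]$
put
\[
D_s=(X_{s-}-X_{t_{i-1}}){\bf 1}_{s\le\tau},\qquad\text{so that }|D_s|\le K.
\]
The coefficients of \eqref{E:sde} are bounded up to time $\tau$, and $X_{s-}=X_s$
almost surely. Lemma \ref{L:weak}, applied to the stopped equation on
$(t_{i-1},s]$, gives $\PP(|D_s|>r)\le C/(nr^\alpha)$. Hence, for large $n$,
\begin{equation}\label{E:D}
\E|D_s|^\alpha\le\frac1n+\frac Cn\int_{n^{-1/\alpha}}^K\frac{dr}r\le\frac{C\ln n}n .
\end{equation}
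By \eqref{E:sde}, $e_i$ coincides on $\Omega_K$ with
$\overline e_i=\int_{t_{i-1}}^{t_i}B_s\,ds+\int_{t_{i-1}}^{t_i}H_s\,dL_s$, where
\[
B_s=-\frac{b\,n^{1/\alpha}}{\delta X_{t_{i-1}}^{1/\alpha}}D_s,\qquad
H_s=n^{1/\alpha}\Big(\frac{X_{s-}^{1/\alpha}}{X_{t_{i-1}}^{1/\alpha}}-1\Big)
{\bf 1}_{s\le\tau}.
\]
Since $x^{1/\alpha}$ is Lipschitz on $[1/K,K]$, we have
$|B_s|+|H_s|\le Cn^{1/\alpha}|D_s|$. Lemma \ref{L:weak} and \eqref{E:D} yield
\[
\PP(|\overline e_i|>r)\le\frac{C\ln n}{n\,r^\alpha}\qquad(r>0).
\]
Summing over $i$ gives $\PP(\max_i|\overline e_i|>\ln n)\le C(\ln n)^{1-\alpha}\to0$.
Integrating over $r$, with the probability bounded by $1$ for
$r\le(\ln n/n)^{1/\alpha}$, gives $\E|\overline e_i|\le C(\ln n/n)^{1/\alpha}$. Both
claims follow. \qed

\subsection{Proof of Proposition \ref{P:family}}

We use Zolotarev's formula \cite{Zolotarev} in the form given by Nolan
\cite[Theorem 1]{Nolan}. For the law \eqref{E:char} it states that
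$\varphi_\alpha(0)>0$ and that, for $x\ne0$,
\begin{equation}\label{E:zolo}
|x|\varphi_\alpha(x)=\frac\alpha{\pi(\alpha-1)}\int Te^{-T}dt,\qquad
T=\Big(\frac{|x|^\alpha\,|\cos\frac{\pi\alpha}2|\,\sin t}{|\sin\alpha t|^\alpha}\Big)
^{\frac1{\alpha-1}}\sin((\alpha-1)t).
\end{equation}
The integral is over $(0,\pi/\alpha)$ if $x<0$ and over $(\pi/\alpha,\pi)$ if
$x>0$. (Nolan's angle is $\pi/2-t$ in the first case and $t-\pi/2$ in the second.)
In particular $\varphi_\alpha>0$. By Fourier inversion, $\varphi_\alpha(x)$ is
smooth in $(x,\alpha)$.

\begin{lem}\label{L:density}
For $1\le j+k\le3$, $x\in\R$ and $\alpha$ in a compact subset of $(1,2)$,
\[
(1+|x|)^j\,\big|\partial_x^j\partial_\alpha^k\ln\varphi_\alpha(x)\big|\le Cw(x)^q .
\]
\end{lem}

\begin{proof}
By continuity we may assume $|x|\ge1$. Let $\varepsilon=0$ if $x<0$ and
$\varepsilon=1$ if $x>0$, and substitute $t=(1-s)\pi/\alpha+s\varepsilon\pi$ in
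\eqref{E:zolo}. The sines vanish only at $s=0$ or $s=1$, and their zeros are
simple. Therefore $|x|\varphi_\alpha(x)=c_\varepsilon(\alpha)Z$, where
\[
Z=\int_0^1Te^{-T}ds,\qquad
T=\big(|x|^\alpha s^{-\alpha}(1-s)^\varepsilon\big)^{\frac1{\alpha-1}}
\mu_\varepsilon(s,\alpha),
\]
and $c_\varepsilon$, $\mu_\varepsilon$ are smooth and positive on $(1,2)$ and
$[0,1]\times(1,2)$ respectively.

If $x\le-1$, then $c\le T\le C|x|^{\alpha/(\alpha-1)}$ for $s\ge1/2$. If $x\ge1$,
then $c\le T\le C$ for $x^{-\alpha}/4\le1-s\le x^{-\alpha}/2$, so
$Z\ge cx^{-\alpha}$. In both cases, as $Z\le1/e$,
\begin{equation}\label{E:lowZ}
1\le\ln(1/Z)\le Cw(x)^q .
\end{equation}

Let $\partial$ be a derivative of order $1$, $2$ or $3$ in the variables
$(\ln|x|,\alpha)$, and put $R=1+T+|\ln(s(1-s))|$. Then
$|\partial\ln T|\le Cw(x)R$. The $m$-th derivative of $Te^{-T}$ with respect to
$\ln T$ is bounded by $C(1+T)^mTe^{-T}$, so the chain rule gives
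\[
|\partial(Te^{-T})|\le Cw(x)^3R^6\,Te^{-T}.
\]
Now $e^{R/2}Te^{-T}\le C(s(1-s))^{-1/2}$, which is integrable on $(0,1)$. This
justifies differentiating $Z$ under the integral sign. Moreover, according to
whether $R\le4\ln(1/Z)$ or not,
\[
R^6\le(4\ln(1/Z))^6+CZe^{R/2}.
\]
Multiplying by $Te^{-T}$, integrating and using \eqref{E:lowZ}, we obtain
$|\partial Z|/Z\le Cw(x)^q$. The lemma follows, because the derivatives of $\ln Z$
are polynomials in these ratios and $x^j\partial_x^j$ is a polynomial in
$\partial/\partial\ln|x|$.
\end{proof}

\noindent
\underline{Proof of (i).} Let $x=e^{-\gamma_2}(y-\gamma_1)$. Then
$\partial_yx=-\partial_{\gamma_1}x=e^{-\gamma_2}$ and $\partial_{\gamma_2}x=-x$. So
each derivative of $\ell+\gamma_2$ of order $1$, $2$ or $3$ is a combination, with
bounded coefficients, of terms $x^m\partial_x^j\partial_\alpha^k\ln\varphi_\alpha(x)$
with $m\le j$ and $1\le j+k\le3$. As $cw(y)\le w(x)\le Cw(y)$ for
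$\gamma\in\Gamma$, Lemma \ref{L:density} gives (i).

\medskip\noindent
\underline{Proof of (ii).} By (i), the $\gamma$-derivatives of $p_\gamma$ up to
order three are bounded by $Cw^qp_\gamma$. By \eqref{E:expw} they are therefore
bounded in $L^1(dy)$, uniformly on $\Gamma$. Taylor's formula with integral
remainder gives
\begin{equation}\label{E:L1}
\Big\|p_\gamma-p_0-\gamma^TS\,p_0
-\tfrac12\gamma^T\big(\nabla_\gamma^2\ell(\cdot,0)+SS^T\big)\gamma\;p_0\Big\|_{L^1}
=O(\|\gamma\|^3).
\end{equation}
Since $\int p_\gamma=1$ for all $\gamma$, the linear and quadratic terms both have
integral zero. These are the two identities.

Suppose that $\gamma^T\Sigma\gamma=0$, that is $\gamma^TS=0$. By \eqref{E:L1}, for
every $t$ the characteristic function $\hat p_{\epsilon\gamma}(t)$ has zero
derivative at $\epsilon=0$. Its modulus is
$\exp(-(e^{\epsilon\gamma_2}|t|)^{\alpha(\epsilon\gamma)})$, so
$\alpha_0\gamma_2+\gamma_3\ln|t|=0$ for all $t\ne0$, and $\gamma_2=\gamma_3=0$. Then
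$\hat p_{\epsilon\gamma}(t)=e^{\ii\epsilon\gamma_1t}\hat p_0(t)$, which forces
$\gamma_1=0$. \qed

\subsection{Proof of Theorem \ref{T:limit}}

Replacing $A(x)$ by $A(\min(K,\max(x,1/K)))$ changes nothing on $\Omega_K$, so we
may assume that $A$ is bounded and continuous. The Riemann sums
$I_n=n^{-1}\sum_iA_i^T\Sigma A_i$ converge to $I$ almost surely. By Proposition
\ref{P:family} and \eqref{E:expw}, $J_n+I_n$ is an average of $n$ martingale
differences with bounded second moments. Hence $J_n\to-I$ in probability.

Fix $\lambda\in\R^4$ and put
\[
d_i=\exp\Big(\frac{\ii\lambda^TA_i^TS(\xi_i)}{\sqrt n}
+\frac{\lambda^TA_i^T\Sigma A_i\lambda}{2n}\Big)-1,\qquad
Y_k=\prod_{i\le k}(1+d_i).
\]
The $Y_k$ are uniformly bounded, and
$Y_n=\exp(\ii\lambda^T\Delta_n+\lambda^TI_n\lambda/2)$. It is enough to show that
\begin{equation}\label{E:weak1}
\E[U(Y_n-1)]\to0\quad\text{for every bounded $\mathcal G$-measurable }U.
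\end{equation}
Indeed, applying this to $Ue^{-\lambda^TI\lambda/2}$ and using $I_n\to I$ gives the
stable convergence.

By density in $L^1$, we may take $U=\exp(\ii\sum_{j\le m}c_jL_{s_j})$ with real
$c_j$ and $s_j\in[0,1]$. Rounding the $s_j$ down to the grid produces variables
$U_n\to U$ almost surely, of the form $U_n=\eta_1\cdots\eta_n$, where $\eta_i$ is a
function of $\xi_i$ with $|\eta_i|=1$ and $|\eta_i-1|\le Cn^{-1/\alpha_0}|\xi_i|$.
Since $S(\xi_i)$ is centred, with covariance $\Sigma$ and finite third moment,
Taylor's formula gives
\[
|\E[d_i\,|\,\F_{t_{i-1}}]|\le Cn^{-3/2},\qquad |d_i|\le Cn^{-1/2}w(\xi_i)^q .
\]
By H\"older's inequality, \eqref{E:moments} and \eqref{E:expw}, we have
$\E[|L_1|w(L_1)^q]<\infty$. Writing $\eta_id_i=d_i+(\eta_i-1)d_i$, we deduce
\[
|\E[\eta_id_i\,|\,\F_{t_{i-1}}]|\le Cn^{-1/2-1/\alpha_0}.
\]
Finally $Y_n-1=\sum_iY_{i-1}d_i$. The variable $\eta_1\cdots\eta_{i-1}Y_{i-1}$ is
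bounded and $\F_{t_{i-1}}$-measurable, and $\eta_{i+1}\cdots\eta_n$ is independent
of $\F_{t_i}$. Therefore
\[
|\E[U_n(Y_n-1)]|\le\sum_{i=1}^n|\E[U_nY_{i-1}d_i]|\le Cn^{1/2-1/\alpha_0}\to0,
\]
which proves \eqref{E:weak1}. \qed

\subsection{Proof of Theorem \ref{T:main}}

\noindent
1. \underline{Positivity of $I$.} If $\lambda^TI\lambda=0$, then $A(X_s)\lambda=0$
for all $s<1$, because $\Sigma$ is positive definite and $X$ is right-continuous.
This means that $\lambda_3=\lambda_4=0$ and $\lambda_1=\lambda_2X_s$ for all $s<1$.
Almost surely $X$ is not constant on $[0,1)$, since it jumps whenever $L$ does. So
$\lambda=0$, and the smallest eigenvalue $\kappa$ of $I$ is almost surely positive.

\medskip\noindent
2. \underline{Score and Hessian.} Let $\overline A=\sup_{s\le1}\|A(X_s)\|$, which
is finite by Proposition \ref{P:pos}, and let $W_n=\max_i(w(\xi_i)+|e_i|)$. By
\eqref{E:expw}, $\PP(\max_iw(\xi_i)>2\ln n)\le C/n$, so $W_n=O_P(\ln n)$ by
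Proposition \ref{P:euler}. Between $\xi_i$ and $z_i$ we have $w\le W_n$.
Differentiate \eqref{E:key}, and apply the mean value theorem with Proposition
\ref{P:family}(i). Provided that $\overline A\|\lambda\|/\sqrt n$ is at most the
radius of $\Gamma$, we get
\begin{align}
\|\nabla\Lambda_n(0)-\Delta_n\|&\le C\,\overline A\,W_n^q\,
\frac1{\sqrt n}\sum_{i=1}^n|e_i|,\nonumber\\
\|\nabla^2\Lambda_n(\lambda)-J_n\|&\le C\,\overline A^2W_n^q
\Big(\frac1n\sum_{i=1}^n|e_i|+\frac{\overline A\,\|\lambda\|}{\sqrt n}\Big).
\label{E:hess}
\end{align}
Let $\mathcal B_n=\{\|\lambda\|\le\ln n\}$. As $\alpha_0<2$, Proposition
\ref{P:euler} and Theorem \ref{T:limit} show that
\begin{equation}\label{E:two}
\nabla\Lambda_n(0)=\Delta_n+o_P(1)=O_P(1),\qquad
\sup_{\lambda\in\mathcal B_n}\|\nabla^2\Lambda_n(\lambda)+I\|=o_P(1).
\end{equation}

\medskip\noindent
3. \underline{The root.} By \eqref{E:chart}, the sets $\theta_n(\mathcal B_n)$
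shrink to $\theta_0$, and so lie in $\Theta$ for large $n$. Let $\hat\lambda_n$
maximise the continuous function $\Lambda_n$ on the compact set $\mathcal B_n$. It
can be chosen as a measurable function of the observations
\cite[Lemma 2]{Jennrich}. Put $\hat\theta_n=\theta_n(\hat\lambda_n)$, so that
$\hat\theta_n\to\theta_0$. By \eqref{E:two}, with probability tending to one,
$\nabla^2\Lambda_n\le-\frac\kappa2Id_4$ on $\mathcal B_n$ and
$\|\nabla\Lambda_n(0)\|<\frac\kappa4\ln n$. On this event, for $\|\lambda\|=\ln n$,
\[
\Lambda_n(\lambda)-\Lambda_n(0)\le\|\nabla\Lambda_n(0)\|\ln n-\frac\kappa4(\ln n)^2<0 .
\]
Thus $\hat\lambda_n$ is an interior point and $\nabla\Lambda_n(\hat\lambda_n)=0$.
Since the Jacobian of $\theta_n$ is invertible, $G_n(\hat\theta_n)=0$. On the same
event,
\[
0=\nabla\Lambda_n(0)+\Big(\int_0^1\nabla^2\Lambda_n(t\hat\lambda_n)\,dt\Big)\hat\lambda_n,
\]
and \eqref{E:two} gives $\hat\lambda_n=I^{-1}\Delta_n+o_P(1)$.

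\medskip\noindent
4. \underline{The rate matrix.} From \eqref{E:chart}, uniformly in
$\lambda\in\mathcal B_n$,
\[
\sqrt n(\alpha-\alpha_0)=\lambda_4+O\Big(\frac{(\ln n)^2}{\sqrt n}\Big),\qquad
\sqrt n\,\frac{\delta-\delta_0}{\delta_0}
=\lambda_3-\frac{\ln n}{\alpha_0^2}\lambda_4+O\Big(\frac{(\ln n)^4}{\sqrt n}\Big).
\]
Hence $\sqrt n\,r_n(\delta-\delta_0,\alpha-\alpha_0)^T=(\lambda_3,\lambda_4)^T+o(1)$.
Writing $v_n^{-1}=(r_nv_n)^{-1}r_n$ and using \eqref{E:vn}, we obtain
\[
u_n^{-1}(\hat\theta_n-\theta_0)=\overline V^{-1}\hat\lambda_n+o_P(1)
=\overline V^{-1}I^{-1}\Delta_n+o_P(1).
\]
By Theorem \ref{T:limit}, this converges stably to a centred mixed Gaussian vector
with conditional covariance
$\overline V^{-1}I^{-1}(\overline V^{-1})^T=I_{\overline v}(\theta_0)^{-1}$. \qed

\begin{rem}\label{R:unique}
Fix $0<\epsilon<1/\alpha_0-1/2$. Formula \eqref{E:Gn} makes sense for every real
$a$, and the right side of \eqref{E:hess} is still $o_P(1)$ on the ball
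$\|\lambda\|\le n^{(1-\epsilon)/2}$. So, with probability tending to one,
$\Lambda_n$ is strictly concave on this ball. For large $n$ its image under
$\theta_n$ contains $\{\|\theta-\theta_0\|\le n^{-\epsilon}\}$, where $\hat\theta_n$
is therefore the only root of $G_n$. Now take any preliminary estimator whose error
is $O_P(n^{-\eta})$ for some $\eta>0$, such as that of \cite[Section 4.2]{BC}.
Choosing $\epsilon<\eta$, we see that the root of $G_n$ closest to it equals
$\hat\theta_n$ with probability tending to one.
\end{rem}

\end{document}
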